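\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{\bf Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PV{\mathbb{V}}
\def\Prob{\mathbf{P}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\ee{\mathrm{e}}
\def\dd{\mathfrak{d}}
\def\cc{\mathfrak{c}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\bv{{\mathbf v}}
\def\bu{{\mathbf u}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Eigenvarieties of random hypergraphs]{Eigenvarieties of Random Hypergraphs: Almost All Uniform Hypergraphs Have Simple Nonzero Spectrum}
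\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projective eigenvariety of a connected uniform hypergraph associated with the spectral radius is a finite module, which can be computed from the incidence matrix.
Much less is known about the remaining eigenvalues, whose number is exponential in the number of vertices.

In this paper we determine, for almost all hypergraphs, the algebraic multiplicity and the size of the eigenvariety of every nonzero eigenvalue.
Fix $m\ge3$ and $0<p<1$, and consider the random $m$-uniform hypergraph on $n$ vertices with edge probability $p$.
We prove that, with probability at least $1-\ee^{-cn}$, every nonzero eigenvalue of its adjacency tensor is a simple root of the characteristic polynomial, and its projective eigenvariety is a single point with no zero coordinate.
The probability bound is optimal up to the value of $c$.
This is the hypergraph counterpart of Babai's conjecture on the spectra of random graphs, which was proved by Tao and Vu.
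\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an $m$-uniform hypergraph on the vertex set $[n]=\{1,\ldots,n\}$.
For an $m$-subset $e$ of $[n]$, put $a_e=1$ if $e$ is an edge and $a_e=0$ otherwise.
The \emph{adjacency tensor} $\A$ of $G$ \cite{CD} is the symmetric tensor of order $m$ and dimension $n$ which acts on $\x\in\C^n$ by
\[
(\A\x^{m-1})_i=F_i(\x):=\sum_{e\ni i}a_e\,x^{e\setminus i},\qquad\text{where } x^J:=\prod_{j\in J}x_j .
\]
Following Lim \cite{Lim} and Qi \cite{Qi}, we call $\la\in\C$ an \emph{eigenvalue} of $G$, with \emph{eigenvector} $\x\ne0$, if $F_i(\x)=\la x_i^{m-1}$ for all $i$.
The eigenvectors of $\la$, taken up to scalars, form the \emph{projective eigenvariety} $\PV_\la\subseteq\mathbb{P}^{n-1}$.
The \emph{characteristic polynomial} $\varphi_G(\la)$ is the resultant of the forms $\la x_i^{m-1}-F_i(\x)$.
It is a monic integer polynomial of degree $n(m-1)^{n-1}$ whose roots are the eigenvalues.
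The multiplicity of the root $\la$ is its \emph{algebraic multiplicity} $\am(\la)$, and $\la$ is \emph{simple} if $\am(\la)=1$.

For $m\ge3$ even the spectral radius $\rho$ of a connected hypergraph can have many eigenvectors.
Fan, Bao and Huang \cite{FBH} asked for the dimension and the cardinality of $\PV_\rho$.
They showed that $\PV_\rho$ is a finite $\Z_m$-module given by the Smith normal form of the incidence matrix, and they characterized the case $|\PV_\rho|=1$.
Fan \cite{Fan} proved $\am(\rho)\ge|\PV_\rho|$ and conjectured equality, which was established by Zheng \cite{Zh}.
These results rest on the Perron--Frobenius theorem and concern the eigenvalues of largest modulus.
For an arbitrary eigenvalue, Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ} proved the conjecture of Hu and Ye \cite{HY} that
\begin{equation}\label{HuYe}
\am(\la)\ge\sum_V(\dim V+1)(m-1)^{\dim V},
\end{equation}
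where $V$ runs over the irreducible components of $\PV_\la$.
This inequality does not say how large either side is.
Thus \emph{it is a basic problem to find $\am(\la)$ and $|\PV_\la|$ for all eigenvalues $\la$ of a typical hypergraph.}

For graphs, Babai conjectured that almost all graphs have simple spectrum, and this was proved by Tao and Vu \cite{TV}.
For symmetric matrices with independent identically distributed centered subgaussian entries, Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} showed that a repeated eigenvalue is exponentially unlikely.
When $m\ge3$ the eigenvalue $0$ has to be set aside, since every vector with at most $m-2$ nonzero entries solves $F_1=\cdots=F_n=0$.
In this paper we solve the problem for all the other eigenvalues.
Let $G(n,p)$ be the random $m$-uniform hypergraph whose edges appear independently with probability $p$. Our main result is Theorem \ref{main}:

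\smallskip
\emph{For fixed $m\ge3$ and $0<p<1$, with probability at least $1-\ee^{-cn}$, every nonzero eigenvalue $\la$ of $G(n,p)$ satisfies $\am(\la)=|\PV_\la|=1$, and its eigenvector has no zero entry.}
\smallskip

The case $p=1/2$ is a statement about almost all $m$-uniform hypergraphs.
A multiple nonzero eigenvalue does occur with probability at least $\ee^{-Cn}$; see Example \ref{sharp}.

The proofs for matrices start from eigenvalue interlacing and use linear algebra throughout.
Here there are exponentially many complex eigenvalues, and no such tool is available.
Among related works, Cooper \cite{Co} studied the location of the eigenvalues of random hypergraphs, Nguyen \cite{Ng} bounded a real condition number of systems of independent random polynomials, and Ono and Swaminathan \cite{OS} proved that hypersurfaces with random sign coefficients are almost always smooth when the dimension is fixed and the degree grows.
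In our problem the degree is fixed, the equations share their coefficients, and all complex solutions for all $\la$ must be controlled.

We now describe the method.
A multiple eigenvalue gives a solution $z$ of the eigenvalue equations in a commutative real algebra $R$ of dimension $D\le4$, which satisfies one additional condition.
Thus there are $Dn$ real equations and $Dn-1$ real unknowns.
We take a union bound over a grid of mesh $\ep=\exp(-n(\log n)^{O(1)})$, small enough for the single surplus equation to pay for all other losses.
For this to work no equation can be discarded, and the coordinates of $z$ must be free of arithmetic structure down to the scale $\ep$.
We exclude such structure at coarse scales by a sum-product argument in $R$.
We then prove a first moment bound that uses all the equations, and this bound carries the absence of structure from each scale to the next.

Several ingredients are taken from earlier work.
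These are the Fourier method for small ball probabilities \cite{Ha}, the comparison with a lazy random walk \cite{KKS}, the union bound over structured vectors \cite{RV}, the idea of counting such vectors instead of describing them \cite{FJLS,Ti}, the covering argument for products of good multipliers \cite{BKT}, and Riesz products \cite{TVb}.

Section 2 contains the preliminaries.
In Section 3 we show that eigenvectors avoid any prescribed set of small volume.
Section 4 gives the small ball estimates, and Section 5 gives the first moment bound and excludes degenerate solutions.
The main theorem is deduced in Section 6.

\section{Preliminaries}

\subsection{Conventions}
Throughout, $m\ge3$ and $p\in(0,1)$ are fixed and $G=G(n,p)$.
The positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $m$ and $p$.
A function of $n$ is \emph{polylogarithmic} if it is at most a fixed power of $\log n$, and $n$ is always large in terms of these powers.
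We call $Q=Q(n)$ \emph{admissible} if $Q\ge n^m$ and $\log Q$ is polylogarithmic.
An event holds \emph{with high probability} if it fails with probability at most $\ee^{-cn}$.

For a vector, a linear functional or a multilinear form, $|\cdot|$ is the largest modulus of a coordinate.
For real $\theta$, $\|\theta\|$ is the distance from $\theta$ to $\Z$.
An \emph{$\ep$-cell} is a cube of the grid of mesh $\ep$.
For a set $\Om$ and a positive integer $k$, $k\Om$ denotes the $k$-fold sumset.

\subsection{Multiple eigenvalues}
The following criterion is standard; compare \cite{Zh}.

\begin{lem}\label{mult}
Let $\x$ be an eigenvector of $\la$, and let $\mathcal J$ be the Jacobian matrix at $\x$ of the forms $F_i-\la x_i^{m-1}$.
If $|\PV_\la|=1$, $\ker\mathcal J=\C\x$ and $\sum_ix_i^m\ne0$, then $\am(\la)=1$.
\end{lem}

\begin{proof}
Since $\mathcal J$ is symmetric, its image is $\{\y:\sum x_iy_i=0\}$, which does not contain $(x_i^{m-1})_i$.
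So the eigenvalue equations, as equations on $\mathbb{P}^{n-1}\times\C$, have an invertible Jacobian at $(\x,\la)$.
By the implicit function theorem and the compactness of $\mathbb P^{n-1}$, every tensor close to $\A$ has just one distinct eigenvalue near $\la$.
The resultant is irreducible \cite[Chapter 3]{CLO}, so the characteristic polynomial of the generic tensor is irreducible and has nonzero discriminant.
Hence some tensors arbitrarily close to $\A$ have only simple eigenvalues, and the claim follows from the continuity of roots.
\end{proof}

\subsection{Eigenvectors over real algebras}

\begin{Def}\label{conf}
Let $Q$ be admissible. A \emph{$Q$-configuration} consists of a commutative associative unital algebra $R$ on the space $\R^D$, $1\le D\le4$, an element $\La\in R$ and a vector $z\in R^n$.
The structure constants of $R$, $|\La|$ and all $|z_i|$ are bounded by $Q$, and there are vertex sets $B\subseteq B^+$ and $K$ with the following properties.
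\begin{enumerate}
\item $|B^+|=m-1$, and for $b\in B^+$ the element $z_b$ is invertible with $|z_b^{-1}|\le Q$.
\item $|B|=m-3$, $|K|\le13$, $K\cap B=\emptyset$, and $z_j=1$ for some $j\in K\setminus B^+$.
\item There are monomials $\mu_1,\ldots,\mu_D$ of degree at most $3$ in the $z_j$, $j\in K$, such that the matrix with columns $\mu_a$ has an inverse with entries bounded by $Q$.
\end{enumerate}
It is a \emph{$Q$-solution} if $F_i(z)=\La z_i^{m-1}$ for all $i\in[n]$.
\end{Def}

We write a configuration as $(\gamma,z)$, where $\gamma$ lists $\La$ and the structure constants, and we omit $Q$ when it is fixed.
There are $n^{O(1)}$ choices for $D,B,B^+,K$, so we treat them as fixed in union bounds.
For $\om$ in the dual space $R^*$ and $x\in R$, let $\om x\in R^*$ be the functional $v\mapsto\om(xv)$.
Note that $|\om x|\le16Q|\om||x|$.

An eigenvector may be extremely close to a real vector or to another eigenvector.
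The next lemma absorbs such near-coincidences in the choice of a basis.

\begin{lem}\label{normal}
Let $R_0$ be $\C$, $\C\times\C$ or $\C[\zeta]/(\zeta^2)$, and let $Q_0$ be admissible.
Suppose that $z\in R_0^n$ and $\La\in R_0$ satisfy $F_i(z)=\La z_i^{m-1}$ for all $i$, that $z_{i_0}=1$, and that $|\chi(z_i)|\le Q_0$ for all $i$ and all $\R$-algebra homomorphisms $\chi:R_0\to\C$.
Suppose that at least $m+9$ vertices $i\ne i_0$ (at least $m-1$ if $R_0=\C$) satisfy $|\chi(z_i)|\ge1/Q_0$ for all $\chi$.
Let $R$ be the real subalgebra generated by the $z_i$.
Then, in a suitable basis of $R$, $(R,\La,z)$ is a $Q_0^{O(1)}$-solution.
\end{lem}

\begin{proof}
Let $D=\dim R$ and $w_i=z_i/(CQ_0)$, where $C$ is large.
The monomials in the $w_i$ span $R$ and tend to $0$ as the degree grows.
Take as a basis $D$ such monomials whose determinant has maximal modulus.
By Cramer's rule every monomial in the $w_i$ has norm at most $1$.
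So the structure constants are bounded by $1$, and $|z_i|\le CQ_0$.

The matrices of multiplication by the $w_i$ commute, their entries are bounded by $1$, and their eigenvalues are bounded by $1/C$.
Triangularizing them simultaneously by a unitary matrix, we see that a product of $D$ of them has norm $O(1/C)$.
Hence monomials of degree at least $D$ have norm less than $1$, and the basis monomials have degree at most $D-1$.
Let $\mu_a$ be the corresponding monomials in the $z_i$, and let $K$ consist of $i_0$ and the vertices which occur in them.
Then $|K|\le13$, and $|K|\le3$ if $R_0=\C$.
So we can choose $B\subseteq B^+$ among the vertices in the last hypothesis, with $B\cap K=\emptyset$.
For $b\in B^+$, multiplication by $z_b$ has determinant at least $Q_0^{-D}$ in modulus, so $|z_b^{-1}|\le Q_0^{O(1)}$.
Finally $\La=F_{i_0}(z)$ lies in $R$ and $|\La|\le Q_0^{O(1)}$.
\end{proof}

For a configuration and a vertex set $S$, put
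\[
\LL_S(\ep)=\sup_{w\in R}\Prob\Big(\Big|\sum_{e\subseteq S,\,|e|=m-1}a'_ez^e-w\Big|\le\ep\Big),
\]
where the $a'_e$ are independent Bernoulli variables with mean $p$.
Suppose that $G$ has a solution in the $\ep$-cell of a fixed configuration $(\gamma,z)$.
Then $|F_i(z)-\La z_i^{m-1}|\le Q^{O(1)}\ep$ for all $i$.
Among the equations indexed by vertices outside $S$, the edges $e\cup\{i\}$ with $e\subseteq S$ occur only in the $i$-th one.
Conditioning on all other edges, we get
\begin{equation}\label{first}
\Prob\big(G\text{ has a solution in the $\ep$-cell of }(\gamma,z)\big)\le\big(Q^{O(1)}\LL_S(\ep)\big)^{n-|S|}.
\end{equation}

\subsection{Fourier estimates}
Let $b_e$ be independent variables which take each of the values $\pm1$ with probability $p(1-p)/2$, and are $0$ otherwise.
Their characteristic function is
\[
\psi(\theta)=\kappa+(1-\kappa)\cos2\pi\theta,\qquad\kappa=1-p(1-p).
\]
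We have $\ee^{-C\|\theta\|^2}\le\psi(\theta)\le\ee^{-c\|\theta\|^2}$ and $|\mathbf E\,\ee^{2\pi\mathbf i\theta a_e}|\le\psi(\theta)$.

\begin{lem}\label{esseen}
For a finite family of vectors $v_e\in\R^d$, any $w\in\R^d$ and $\ep>0$,
\[
\Prob\Big(\Big|\sum a_ev_e-w\Big|\le\ep\Big)\le(C\ep)^d\int_{|\xi|\le1/\ep}\prod_e\psi(\xi\cdot v_e)\,d\xi\le\ee^{O(d)}\,\Prob\Big(\Big|\sum b_ev_e\Big|\le\ep\Big).
\]
The first inequality also holds with $b_e$ in place of $a_e$.
\end{lem}

\begin{proof}
The indicator of $\{|x|\le\ep\}$ is at most $C^d\prod_a\big(\frac{\sin(\pi x_a/2\ep)}{\pi x_a/2\ep}\big)^2$, whose Fourier transform is bounded by $(C\ep)^d$ and supported in $\{|\xi|\le1/\ep\}$.
It is at least $\prod_a\max(0,1-2|x_a|/\ep)$, whose Fourier transform is nonnegative and at least $(c\ep)^d$ on $\{|\xi|\le1/\ep\}$.
Apply Fourier inversion to both functions.
\end{proof}

Real numbers $y_1,\ldots,y_g$ are \emph{$\eta$-dissociated} if all their nontrivial combinations with coefficients $0,\pm1$ have modulus at least $\eta$.

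\begin{lem}\label{riesz}
If $y_1,\ldots,y_g$ are $(3^g/T)$-dissociated, then for all real $h_1,\ldots,h_g$ the mean of $\prod_j\psi(\beta y_j+h_j)$ over $\beta\in[-T,T]$ is at most $2\kappa^g$.
\end{lem}

\begin{proof}
Expand the product into $3^g$ exponentials. Each coefficient has modulus at most $\kappa^g$, and each nonconstant exponential has mean at most $3^{-g}$ in modulus.
\end{proof}

The last lemma of this section improves the accuracy of approximate integrality on sets of slow additive growth.

\begin{lem}\label{amplify}
Let $(\theta_e)$ be a finite family of linear forms on $\R^d$, let $r$ be a positive integer, and let $0\in\Om\subseteq\R^d$.
Suppose that $\|\theta_e(\om)\|\le\frac1{3(r+2)}$ for all $e$ and all $\om\in\Om$, and that $\vol((r+2)\Om)<2^r\vol\Om$.
Then for every $H\ge1$ there is $\Om'\subseteq\Om$ with $\vol\Om'\ge(3H)^{-r-d}\vol\Om$, such that $\|\theta_e(\om-\om')\|\le1/H$ for all $e$ and all $\om,\om'\in\Om'$.
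\end{lem}

\begin{proof}
Let $k(\om)$ be the integer vector nearest to $(\theta_e(\om))_e$.
The map $k$ is additive on sums of at most $r+2$ elements of $\Om$.
Let $\mathcal K$ be the lattice generated by $k(\Om)$.
If its rank is at least $r$, choose $\om_1,\ldots,\om_r\in\Om$ whose images are linearly independent in $\mathcal K\otimes\Z_2$.
The $2^r$ sets $\{2\om+\sum_{i\in I}\om_i:\om\in\Om\}$, $I\subseteq[r]$, are then disjoint and lie in $(r+2)\Om$, contrary to the hypothesis.
So the rank is less than $r$, and the vectors $(\theta_e(\om))_e-k(\om)$ lie in a ball of radius $1/2$ in a normed space of dimension less than $r+d$.
Cover this ball by at most $(3H)^{r+d}$ balls of radius $1/(2H)$ and use the pigeonhole principle.
\end{proof}

\section{Eigenvectors avoid thin sets}
Fix an admissible $Q$ and put $\sigma=(\log Q)^3$.

\begin{Def}
A subset of $[-Q,Q]^{Dn}$ is \emph{thin} if, for some polylogarithmic $t$, its $\ee^{-t}$-neighborhood has volume at most $\ee^{-\sigma n}$.
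\end{Def}

We will show that a prescribed thin set is unlikely to contain a solution.
In this section $t\ge\sigma$ is a polylogarithmic integer, $T=\ee^t$, and $\eta=Q^{-C_0}$ for a large constant $C_0$.
Split $[n]$ into \emph{blocks} of size $t^3$ and a remainder of smaller size.
For $J\subseteq[n]$ let
\[
X(J)=\Big\{\sum_{j\in J}c_jz_j:\ c_j\in\Z,\ \sum|c_j|\le t^2\Big\}.
\]
We call $J$ \emph{$\om$-active} if $\eta<|\om x|\le1$ for some $x\in X(J)$.

\begin{lem}\label{active}
With high probability, for every solution and every $\om\in R^*$ with $1\le|\om|\le T^2$, the proportion of $\om$-active blocks is at least $t^{-2}$.
\end{lem}

\begin{proof}
Consider a configuration and a functional $\om$ for which the conclusion fails.
Call a block \emph{ordinary} if it is not $\om$-active and does not meet $B^+$.
All but $O(n/t^2)$ vertices lie in ordinary blocks.

Let $J$ be an ordinary block.
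For integer combinations $x,x'$ of the $z_j$, $j\in J$, with $\sum|c_j|=O(t)$, write $x\sim x'$ if $|\om(x-x')|\le\eta$, or equivalently $|\om(x-x')|\le1$.
This is an equivalence relation, it is compatible with addition, and it has $\ee^{O(t)}$ classes.
For $S\subseteq J$ let $\nu_S$ be the distribution of the class of $\sum_{l\in S}a'_lz_l$, where the $a'_l$ are independent Bernoulli variables with mean $p$.
Let $\nu_S^x$ be its translate by $x$. For $l\notin S$,
\[
\|\nu_{S\cup\{l\}}\|_2^2=\|\nu_S\|_2^2-p(1-p)\|\nu_S-\nu_S^{z_l}\|_2^2 .
\]
Call $x$ a \emph{period} of $S$ if $\|\nu_S-\nu_S^x\|_2\le\|\nu_S\|_2/30$.
Starting from the empty set, keep adding vertices $l$ for which $z_l$ is not a period.
As $\|\nu_S\|_2^2\ge\ee^{-O(t)}$, this process stops at a set $S_1$ of size $O(t)$.
Repeat it in $J\setminus S_1$ to get $S_2$.
Let $S$ be the one of $S_1,S_2$ with the larger value of $\|\nu_S\|_2^2$, and call this value $\varrho_J$.
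Then $z_l$ is a period of $S$ for all $l\in J\setminus(S_1\cup S_2)$.
Moreover, for every $w\in R$,
\begin{equation}\label{atom}
\Prob\Big(\Big|\om\cdot\Big(\sum_{l\in S_1\cup S_2}a'_lz_l-w\Big)\Big|\le\tfrac13\Big)\le\varrho_J ,
\end{equation}
where the norm is that of a functional.
Indeed, on this event the classes of the two partial sums determine each other, and we apply the Cauchy--Schwarz inequality.

We claim that the periods of $S$ fall into at most $\max(1,1/(4\varrho_J))$ classes.
Let $A$ be a set of representatives with $|A|>1$, and let $u\in A$ maximize $|\om u|$, so that $|\om u|>1$.
The elements $v+4ju$, with $v\in A$ and $0\le j<8$, are pairwise inequivalent.
Each such element $x$ is a sum of at most $29$ periods, so $\langle\nu_S,\nu_S^x\rangle\ge\varrho_J/2$.
The sum of $\langle\nu_S,\nu_S^x\rangle$ over inequivalent $x$ is at most $1$. Hence $8|A|\le2/\varrho_J$, as claimed.
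Note also that every period is equivalent to a combination of the $z_j$, $j\in S$, with coefficients $0,\pm1$.

Now record the following data.
\begin{enumerate}
\item The set of ordinary blocks and their subsets $S_1,S_2$; the $T^{-3}$-cells of $\gamma$ and $\om$; and the $T^{-3}$-cell of $z_l$ for each $l$ which lies in one of these subsets or in no ordinary block.
\item For each other vertex $l$, the lexicographically first $c\in\{0,\pm1\}^S$ with $z_l\sim\sum c_jz_j$.
\end{enumerate}
There are $\ee^{O(n/t)}$ possibilities for (1).
Because of the gap between $\eta$ and $1$, these data determine the relation $\sim$ on combinations supported in $S_1\cup S_2$.
So they determine $\varrho=\min_J\varrho_J$, and leave at most $\max(1,1/(4\varrho))^n$ possibilities for (2).

Fix one triple $(\gamma,\om,z)$ for each value of the data.
If a solution $(\gamma',z')$ and a functional $\om'$ have the same data, then the functionals $\om\cdot(z_l-z'_l)$ have norm $O(\eta)$ for all $l$.
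Since $R$ is commutative, it follows that
\[
\big|\om\cdot(F_i(z)-\La z_i^{m-1})\big|\le Q^{O(1)}\eta\quad\text{for all }i,
\]
where the exponent $O(1)$ does not depend on $C_0$.
We bound the probability of this event in two ways, as in \eqref{first}.
First take $J$ with $\varrho_J=\varrho$ and an $(m-2)$-subset $B'$ of $B^+$, and use the edges $B'\cup\{i,l\}$ with $l\in S_1\cup S_2$.
After multiplication by $(z^{B'})^{-1}$, \eqref{atom} gives the bound $\varrho^{\,n-O(t)}$ if $C_0$ is large.
Next use the edges $B^+\cup\{i\}$. As $|\om z^{B^+}|\ge Q^{-O(1)}$, they give the bound $\max(p,1-p)^{n-m}$.
We use the first bound if $\varrho\le1/4$ and the second otherwise.
The total probability is at most $\ee^{o(n)}\max(p,1-p)^n$.
\end{proof}

Put $\delta=n^{-1/20}$. For a configuration and a set $J\subseteq[n]\setminus B$ with $|J|\le t^8$, define
\begin{gather*}
\dd(\om)=\Big(\frac1n\sum_{l=1}^n\|\om(z_l)\|^2\Big)^{1/2},\qquad
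\Gamma=\{\om:|\om|\le Q^3T,\ \dd(\om)\le\delta^{1/2}\},\\
\Om_J=\{\om:|\om|\le T,\ \dd(\om z_j)\le\delta\text{ for all }j\in J\}.
\end{gather*}
The function $\dd$ is even and subadditive, and $\vol\Om_J\ge Q^{-O(1)}$.

\begin{lem}\label{volume}
\begin{enumerate}
\item For every configuration and every such $J$, there is a set $S$ with $|S|\le2\sqrt n$ and $\LL_S(1/T)\le Q^{O(1)}T^{-D}\vol\Om_J$.
\item With high probability, $\vol\Gamma\le Q^{O(1)}\vol\Om_J$ for every solution and every such $J$.
\end{enumerate}
\end{lem}

\begin{proof}
For a vertex set $S'$, define $\dd_{S'}$ like $\dd$, with the average taken over $S'$.
By Hoeffding's inequality and a union bound over a net of size $\ee^{O(t)}$, some set $S'$ of size $\lceil\sqrt n\rceil$ satisfies $|\dd_{S'}^2-\dd^2|\le\delta^2/2$ on $\{|\om|\le Q^3T\}$.

(1) Take $S=S'\cup J\cup B$, and use only the sets $e=B\cup\{j,l\}$ with $j\in J$ and $l\in S'\setminus(J\cup B)$.
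Multiplying by $(z^B)^{-1}$ and applying Lemma \ref{esseen}, we get
\[
\LL_S(1/T)\le Q^{O(1)}T^{-D}\int_{|\om|\le T}\prod_{j,l}\psi(\om(z_jz_l))\,d\om .
\]
Outside $\Om_J$ the integrand is at most $\exp(-c\delta^2\sqrt n)$, which is negligible.

(2) Fix $J$ and a power of two $V$ between $Q^{-O(1)}$ and $\ee^{O(t)}$.
Consider the configurations with $\vol\Om_J\le V$ and $\vol\Gamma\ge Q^CV$.
We count the cells of mesh $1/(Q^4T)$ which they meet.
There are $\ee^{o(n)}$ choices for $S'$ and for the cells of $\gamma$ and $z_{S'}$.
Let $\Gamma'$ be the set of $\om$ with $|\om|\le Q^3T$ and $\dd_{S'}(\om)^2\le2\delta$, computed at a corner of the cell of $z_{S'}$.
Then $\Gamma\subseteq\Gamma'$, and $\dd^2\le3\delta$ on $\Gamma'$.
By Markov's inequality, for all but $O(\delta n)$ vertices $l$, the mean of $\cos2\pi\om(x)$ over $\om\in\Gamma'$ is at least $1/2$ for every $x$ in the cell of $z_l$.
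By Plancherel's theorem the set of such $x$ has volume at most $4/\vol\Gamma'$.
The exceptional vertices and their cells can be chosen in $\ee^{o(n)}$ ways.
So the number of cells is at most $\ee^{o(n)}(Q^{O(1)-C}T^D/V)^n$.
By (1) and \eqref{first}, each contains a solution with probability at most $\ee^{o(n)}(Q^{O(1)}T^{-D}V)^n$.
Take $C$ large, and sum over $J$ and $V$.
\end{proof}

\begin{thm}\label{thin}
For every fixed thin set, with high probability no solution has its vector $z$ in this set.
\end{thm}

\begin{proof}
We may assume that the parameter $t$ of the thin set is an integer with $t\ge\sigma$.
Consider a solution which satisfies the conclusions of Lemmas \ref{active} and \ref{volume}(2).
Call $J$ \emph{universal} if for each $\om$ with $1\le|\om|\le T^2$ there is $x\in X(J)$ with $\eta/2\le|\om x|\le2$.
By a union bound over a net of size $\ee^{O(t)}$, the union of $t^4$ independently and uniformly chosen blocks is universal with probability $1-o(1)$.
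So there is a universal set $J$ with $K\subseteq J\subseteq[n]\setminus B$ and $|J|\le t^8$.
We claim that $\Om=\Om_J$ satisfies
\begin{equation}\label{small}
\vol\Om\le\exp(O(\log^2Q)).
\end{equation}

For $j\in K$ we have $\Om z_j+\Om\subseteq\Gamma$, because $1$ is among the $z_j$, $j\in K$.
Since $\vol\Gamma\le Q^{O(1)}\vol\Om$, a maximal family of disjoint translates of $\Om$ centered in $\Om z_j$ shows that $\Om z_j$ is covered by $Q^{O(1)}$ translates of $2\Om$.
By iteration, each $\Om\mu_a$ is covered by $Q^{O(1)}$ translates of $8\Om$.
Take a subset of $\Om$ of relative volume $Q^{-O(1)}$ on which each $\om\mu_a$ stays in one translate, and subtract one of its points.
We get a set $\Om_1$ with $0\in\Om_1\subseteq2\Om$, on which $\dd(\om\mu_az_j)\le16\delta$ for all $a$ and all $j\in J$.

Let $J'$ be another union of $t^4$ random blocks. By Markov's inequality, each $\om\in\Om_1$ satisfies
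\begin{equation}\label{near}
\|\om(\mu_az_jz_l)\|\le\delta^{1/2}\qquad(1\le a\le D,\ j\in J,\ l\in J')
\end{equation}
with probability $1-o(1)$.
So we can fix a universal $J'$ for which \eqref{near} holds on a subset $\Om_2\ni0$ of at least half the volume of $\Om_1$.
For a suitable $r=O(\log Q)$ we have $(r+2)\Om_2\subseteq\Gamma$ and $\vol\Gamma<2^r\vol\Om_2$.
Apply Lemma \ref{amplify} with $H=Q^{2C_0+12}$.
If \eqref{small} fails, the resulting set has two points at distance at least $1$.
Their difference $\om$ satisfies $1\le|\om|\le4T$, and it satisfies \eqref{near} with $1/H$ in place of $\delta^{1/2}$.

Choose $x\in X(J)$ with $\eta/2\le|\om x|\le2$.
Put $k=Q^{C_0+10}$, and apply the universality of $J'$ to the functional $k\om x$.
We get $x'\in X(J')$ with $\eta/(2k)\le|\om xx'|\le2/k$.
By Definition \ref{conf}(3), for some $a$,
\[
\eta/(8Qk)\le|\om(\mu_axx')|<1/2 .
\]
But $\|\om(\mu_axx')\|\le t^4/H<\eta/(8Qk)$. This contradiction proves \eqref{small}.

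By Lemma \ref{volume}(1), with high probability every solution has a set $S$ with $|S|\le2\sqrt n$ and $\LL_S(1/T)\le\exp(O(\log^2Q))T^{-D}$.
The configurations which have such a set, and whose vector lies in the thin set, meet at most $\ee^{O(t)}T^{Dn}\ee^{-\sigma n}$ cells of mesh $1/T$.
By \eqref{first}, the probability that one of these cells contains a solution is at most $\exp(O(n\log^2Q)-\sigma n)$.
\end{proof}

\begin{cor}\label{nogap}
With high probability, for every solution and every $\om\in R^*$ with $|\om|=1$, fewer than $n/3$ vertices $i$ satisfy $|\om(z_i)|\le\ee^{-4\sigma}$.
\end{cor}

\begin{proof}
Take a net of size $\ee^{O(\sigma)}$ for $\om$.
It shows that the $\ee^{-4\sigma}$-neighborhood of the set of vectors violating the conclusion has volume at most $Q^{O(n)}\ee^{-4\sigma n/3}$. So this set is thin.
\end{proof}

\section{Small ball estimates on good sets}
In this section and the next, $Q$ is admissible and
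\[
\ell=\lceil\log Q\rceil^4,\qquad s=\lfloor n^{3/4}\rfloor,\qquad L=n\ell^2 .
\]
The results of this section concern configurations only and do not involve $G$.

\subsection{Frames, clusters and generic pairs}

\begin{Def}
A configuration is \emph{framed} if there are disjoint $D$-sets $J_0,\ldots,J_{m-2}\subseteq[n]\setminus B^+$ with the following properties.
The vectors $z_j$, $j\in J_0$, form the standard basis $\bu_1,\ldots,\bu_D$ of $\R^D$, and $\bu_1$ is the identity of $R$.
For each $h$, the matrix with columns $z_j$, $j\in J_h$, has an inverse with entries bounded by $Q$.
The \emph{frame} is the set $B^+\cup J_0\cup\cdots\cup J_{m-2}$.
\end{Def}

We treat the sets $J_h$ as fixed in union bounds.
Write $\bar t=\min(t,\sqrt n)$, and let $c_0>0$ be a small constant.

\begin{Def}
A \emph{$u$-cluster} is a set $U$ of $u$ vertices such that no $\om\in R^*$ with $1\le|\om|\le\ee^u$ satisfies $\|\om(z_l)\|\le\ee^{-\ell}$ for all $l\in U$.
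A pair $(S_1,S_2)$ of disjoint $s$-sets is \emph{$t$-generic} if
\begin{equation}\label{generic}
\sum_{j\in S_1,\,l\in S_2}\|\alpha(z_j,z_l)+\xi_j(z_l)+\xi_l(z_j)\|^2\ge n^{5/4}
\end{equation}
for all bilinear forms $\alpha$ with $\ee^t\le|\alpha|\le\ee^{t+1}$ and all $\xi_j\in R^*$, $j\in S_1\cup S_2$, with $|\xi_j|\le\ee^{c_0\bar t}$.
\end{Def}

\begin{lem}\label{rare}
\begin{enumerate}
\item Let $u\ge\ell$. The set of $z_U\in[-Q,Q]^{Du}$ for which $U$ is not a $u$-cluster has an $\ee^{-2u}$-neighborhood of volume at most $\ee^{-\ell u/2}$.
\item Let $\ell\le t\le2L$. The set of $z_{S_1\cup S_2}\in[-Q,Q]^{2Ds}$ for which the pair is not $t$-generic has an $\ee^{-t-\ell}$-neighborhood of volume at most $\ee^{-cs\bar t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a net of mesh $\ee^{-2\ell}$ for $\om$. It has $\ee^{O(u)}$ points, and each of them confines every $z_l$ to a set of volume $Q^{O(1)}\ee^{-\ell}$.

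(2) Take a net of mesh $Q^{-3}$ for $(\alpha,\xi)$. Its size is $\exp(O(t+c_0s\bar t+s\log Q))$.
At each point of the neighborhood, the sum in \eqref{generic} is less than $2n^{5/4}$ for some $(\alpha,\xi)$ in the net.
Fix $(\alpha,\xi)$, and let the $z_j$ be independent and uniform in $[-2Q,2Q]^D$.
Since $t+s\log Q=o(s\bar t)$, it suffices to bound the probability of this event by $\ee^{-cs\bar t}$, with $c$ independent of $c_0$.

Choose $b$ such that $\alpha(\cdot,\bu_b)$ has norm $|\alpha|$, and put $y_j=\alpha(z_j,\bu_b)+\xi_j(\bu_b)$ for $j\in S_1$.
These variables are independent, with densities at most $\ee^{-t}$.
Let $g=\lfloor\bar t/10\rfloor$.
Go through $S_1$ in order. Add $y_j$ to the current group if the group stays $3^g$-dissociated, discard it otherwise, and open a new group whenever the current one reaches size $g$.
Each $y_j$ is discarded with conditional probability at most $2\cdot9^g\ee^{-t}\le\ee^{-t/2}$.
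So we complete at least $s/(3g)$ groups, except with probability $2^s\ee^{-ts/4}$.

Condition on such a value of $z_{S_1}$.
If the whole sum is less than $2n^{5/4}$, then some complete group contributes $o(gs)$ to it.
The product of $\psi$ over the corresponding $gs$ phases is then at least $\ee^{-o(gs)}$.
The phase indexed by $(j,l)$ is an affine function of the $b$-th coordinate of $z_l$, with slope $y_j$.
By Lemma \ref{riesz} the product has expectation at most $(2\kappa^g)^s$.
Markov's inequality and a union bound over the groups finish the proof.
\end{proof}

\begin{Def}
For a framed configuration, a vertex set $S$ is \emph{$t$-good} if $|S|\le3s$ and $S$ contains the following pairwise disjoint sets: the frame, one $\ell^5$-cluster, $\ell^{28}$ sets which are $\ell^{11}$-clusters, and the two sets of a pair which is $t'$-generic for all integers $t'$ with $\ell\le t'\le t+\ell$.
\end{Def}

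\subsection{The estimates}
In the rest of this section, $\ell^{11}\le t\le L$, $\ep=\ee^{-t}$, and $S$ is $t$-good.
Let $\PP_d$ be the space of real forms of degree $d$ in variables $y_1,\ldots,y_D$, and put
\[
q=\dim\PP_{m-1},\qquad N=\dim\PP_m .
\]
For $x\in R$ let $\hat x\in\PP_1$ be the linear form whose coefficients are the coordinates of $x$, and let $\hat z^e=\prod_{j\in e}\hat z_j$.
For $\alpha\in\PP_d^*$, $\xi\in(R^*)^S$ and a $d$-subset $e$ of $S$, put
\[
\theta_e(\alpha,\xi)=\alpha(\hat z^e)+\sum_{j\in e}\xi_j(z^{e\setminus j}).
\]
If $e=B'\cup\{j,l\}$ with $|B'|=d-2$, then
\begin{equation}\label{bilinear}
\theta_e(\alpha,\xi)=\alpha'(z_j,z_l)+(\xi_jz^{B'})(z_l)+(\xi_lz^{B'})(z_j),
\end{equation}
where $\alpha'(x,v)=\alpha(\hat z^{B'}\hat x\hat v)+\sum_{b\in B'}\xi_b(z^{B'\setminus b}xv)$.

\begin{lem}\label{tail}
There is a constant $C_1\ge1$ with the following property.
Let $d\in\{m-1,m\}$ and $\ell\le\log T\le\ell^{11}$.
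If $|\xi|\le T$ and $T^{C_1}\le|\alpha|\le1/\ep$, then $\sum_e\|\theta_e(\alpha,\xi)\|^2\ge n^{5/4}$.
Consequently, for independent Bernoulli variables $a'_e$ with mean $p$, the form $\sum_{e\subseteq S,|e|=d}a'_e\hat z^e$ lies in any given $\ep$-cell with probability at most $\ee^{O(\ell)}\ep^{\dim\PP_d}$.
\end{lem}

\begin{proof}
We can form $B'$ from one vertex of each of $J_1,\ldots,J_{d-2}$, so that the bilinear form $\alpha(\hat z^{B'}\hat x\hat v)$ has norm at least $Q^{-O(1)}|\alpha|$.
If $C_1$ is large, then $T^{C_1-1}\le|\alpha'|\le Q^{O(1)}/\ep$.
So $t'=\lfloor\log|\alpha'|\rfloor$ lies in $[\ell,t+\ell]$, and $|\xi_jz^{B'}|\le T^2\le\exp(c_0\min(t',\sqrt n))$.
Now apply \eqref{generic} to \eqref{bilinear}.
The last assertion follows from Lemma \ref{esseen} and the case $\xi=0$, $T=\ee^\ell$, because $\log(1/\ep)=o(n^{5/4})$.
\end{proof}

The next lemma will let us use the equations indexed by the vertices of $S$ itself.
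With $e$ running over the $(m-1)$-subsets of $S$, define random vectors $X\in\PP_{m-1}$ and $Y\in R^{S\setminus J_0}$ by
\begin{equation}\label{XY}
X=\sum_eb_e\hat z^e,\qquad Y=\Big(\sum_{e\ni j}b_ez^{e\setminus j}\Big)_{j\in S\setminus J_0}.
\end{equation}

\begin{lem}\label{subspace}
Let $\ep_1=\exp(-\ell^{11})$. For every real subspace $W$ of $R^{S\setminus J_0}$ of codimension $r\ge0$,
\[
\Prob\big(|X|\le\ep,\ \dist(Y,W)\le\ep_1\big)\le\ee^{O(\ell)-4\ell^2r}\ep^q,
\]
where $\dist$ is the Euclidean distance.
\end{lem}

\begin{proof}
Regard the functionals which annihilate $W$ as elements $\xi\in(R^*)^S$ with $\xi_j=0$ for $j\in J_0$.
Let $\xi^1,\ldots,\xi^k$ be such functionals of norm $1$, and let $\log T\le\ell^{10}$.
The event implies $|\xi^a(Y)|\le1/T$ for all $a$.
By Lemma \ref{esseen}, after rescaling the coordinates, its probability is at most
\begin{equation}\label{integral}
C^{q+k}\ep^qT^{-k}\int_{|\alpha|\le1/\ep}\int_{|\beta|\le T}\prod_e\psi\Big(\theta_e\Big(\alpha,\sum_a\beta_a\xi^a\Big)\Big)\,d\beta\,d\alpha .
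\end{equation}
For $r=0$, take $k=0$ and use Lemma \ref{tail}.

\smallskip
\emph{Case 1: $r\ge\ell^6$.}
Let $U$ be the $\ell^5$-cluster, and put $g=\ell^3$.
We first show that, whenever $|\om|=1$, some $g$ of the numbers $\om(z_l)$, $l\in U$, are $\exp(-\ell^5)$-dissociated.
Otherwise take a maximal dissociated subfamily, which has fewer than $g$ members.
Every $\om(z_l)$ is within $\exp(-\ell^5)$ of a combination of them with coefficients $0,\pm1$.
By Dirichlet's theorem there is an integer $1\le h\le\exp(2\ell^4)$ with $\|hy\|\le\ee^{-\ell}/(2g)$ for all members $y$.
Then $\|h\om(z_l)\|\le\ee^{-\ell}$ for all $l\in U$, which is impossible for a cluster.

Put $k=\lfloor r/8\rfloor$ and $T=\exp(2\ell^5)$.
By counting dimensions, we can choose $\xi^1,\ldots,\xi^k$ and vertices $j_1,\ldots,j_k$ in turn, so that $|\xi^a|=|\xi^a_{j_a}|=1$ and $\xi^a$ vanishes on $U\cup B\cup\{j_1,\ldots,j_{a-1}\}$.
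By Lemma \ref{tail} the integrand in \eqref{integral} is at most $\exp(-cn^{5/4})$ for $|\alpha|\ge T^{2C_1}$, and this region is negligible.
For the other $\alpha$, keep only the factors with $e=B\cup\{j_a,l\}$, $l\in U$.
Such a phase is $\beta_a(\xi^a_{j_a}z^B)(z_l)$ plus a function of $\alpha,\beta_1,\ldots,\beta_{a-1}$, and $|\xi^a_{j_a}z^B|\ge Q^{-O(1)}$.
Integrate over $\beta_k,\ldots,\beta_1$ in this order, using Lemma \ref{riesz} each time.
The contribution to \eqref{integral} is at most $\ep^qT^{O(1)}(C\kappa^g)^k\le\ep^q\ee^{-5\ell^2r}$.

\smallskip
\emph{Case 2: $1\le r<\ell^6$.}
Take $k=1$ and $T=\exp(\ell^{10})$. Write $\xi=\xi^1$, and choose $j_*$ with $|\xi_{j_*}|=1$. Let
\[
\Om=\Big\{(\alpha,\beta):|\alpha|\le T^{C_1},\ |\beta|\le T,\ \sum_e\|\theta_e(\alpha,\beta\xi)\|^2\le\ell^{11}\Big\}.
\]
By Lemma \ref{tail} the integral in \eqref{integral} is at most $\vol\Om+1$.
So it suffices to derive a contradiction from the assumption $\vol\Om>T\exp(-4\ell^8)$.

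Put $r'=8\ell^8$.
If two points of $(r'+2)\Om$ have the same $\beta$, then their difference $(\alpha,0)$ satisfies $|\alpha|\le1/\ep$ and $\sum_e\|\theta_e(\alpha,0)\|^2<n^{5/4}$.
So $|\alpha|\le\ee^{C_1\ell}$ by Lemma \ref{tail}.
Hence each fiber of $(r'+2)\Om$ over $\beta$ has volume at most $\ee^{O(\ell)}$, and $\vol((r'+2)\Om)<2^{r'-1}\vol\Om$.

Choose an $(m-3)$-set $B'\subseteq B^+\setminus\{j_*\}$ and one of the $\ell^{11}$-clusters, say $U$, with $j_*\notin U$. Put $J=U\cup J_0\cup\{j_*\}$.
For each other $\ell^{11}$-cluster $U'$ with $j_*\notin U'$, consider the family
\[
E(U')=\{B'\cup\{j,l\}:j\in J,\ l\in U'\}.
\]
These families are disjoint.
So at each point of $\Om$ only $O(\ell^{27})$ of them contain a set $e$ with $\|\theta_e\|>\frac1{3(r'+2)}$.
Hence we can fix $U'$ such that $E(U')$ contains no such set on at least half of $\Om$, including the point $0$.
Apply Lemma \ref{amplify} to this part of $\Om$, with $H=\ee^{7\ell}$.
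The resulting set has volume at least $T\exp(-O(\ell^9))$, so it contains two points whose $\beta$-coordinates differ by at least $T^{1/2}$.
Their difference $(\alpha,\beta)$ satisfies
\begin{equation}\label{accurate}
|\alpha|\le2T^{C_1},\quad T^{1/2}\le|\beta|\le2T,\quad\|\theta_e(\alpha,\beta\xi)\|\le\ee^{-7\ell}\ \text{ for }e\in E(U').
\end{equation}

Next we find integers $c_j$, $j\in J$, with
\begin{equation}\label{relation}
\sum|c_j|\le\ee^{5\ell},\qquad\Big|\sum c_jz_j\Big|\le T^{-C_1-1},\qquad\Big|\sum c_j\xi_j\Big|\ge1 .
\end{equation}
Put $c_{j_*}=\lceil\ee^{4\ell}\rceil$.
For $j\in U$, let $c_j$ be independent sums of $\lceil\ee^{3\ell}\rceil$ independent copies of $b_e$, and let $Z=\sum_{j\in U\cup\{j_*\}}c_jz_j$.
Put $h=\lceil T^{3C_1+3}\rceil$.
Since $U$ is a cluster, $|\mathbf E\,\ee^{2\pi\mathbf i\om(Z)}|\le\exp(-c\,\ee^\ell)$ for every integer vector $\om$ with $0<|\om|\le h$.
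The function $\Phi(x)=\prod_{a=1}^D\cos^{2h}(\pi x_a)$ has nonnegative Fourier coefficients with sum $1$, which are supported on $|\om|\le h$, and its constant term is at least $(2h+1)^{-D}$.
So $\mathbf E\,\Phi(Z)\ge\frac12(2h+1)^{-D}>\exp(-h^{1/3})$.
Therefore some value of $Z$ is within $h^{-1/3}$ of $\Z^D$.
As the $z_j$, $j\in J_0$, form the standard basis, we can cancel the nearest integer vector by the choice of $c_j$, $j\in J_0$.
This gives the first two conditions of \eqref{relation}.
The third holds because $\xi$ vanishes on $J_0$ and $c_{j_*}\ge1+\sum_{j\in U}|c_j|$.

Finally, put $\om=\beta(\sum c_j\xi_j)z^{B'}$, so that $1\le|\om|\le T^2$.
By \eqref{bilinear} and \eqref{relation}, for $l\in U'$,
\[
\Big|\sum_{j\in J}c_j\theta_{B'\cup\{j,l\}}(\alpha,\beta\xi)-\om(z_l)\Big|\le Q^{O(1)}/T .
\]
By \eqref{accurate} we get $\|\om(z_l)\|\le\ee^{-\ell}$ for all $l\in U'$.
This is impossible, since $U'$ is an $\ell^{11}$-cluster.
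\end{proof}

\section{Exclusion of degenerate solutions}
For a configuration, let $\pi:\R[y_1,\ldots,y_D]\to R$ be the homomorphism with $\pi(y_a)=\bu_a$. Thus $\pi(\hat z^e)=z^e$. Put
\[
M_z=\sum_ea_e\hat z^e\in\PP_m,\qquad P_z=\sum_{i=1}^n\hat z_i^{\,m}\in\PP_m .
\]

\subsection{A first moment bound with all the equations}
In the following theorem, the equations indexed by $J_0$ are replaced by a condition on $M_z$.

\begin{thm}\label{master}
Let $\ell^{11}\le t\le L$ and $\ep=\ee^{-t}$. Let $[n]=S\cup I\cup I'$ be a partition with $|I|=\lceil n/3\rceil$.
Let $\mathcal E$ be a fixed set of triples $(\gamma,z,M)$, where $M\in\PP_m$ and $(\gamma,z)$ is a framed configuration for which $S$ is $t$-good.
Suppose that, for each $\ep$-cell $\cc$ of $(\gamma,z_S)$ and each $\ep$-cell of $z_I$, the triples lying over these two cells meet at most $w(\cc)$ $\ep$-cells of $(z_{I'},M)$.
Then $G$ has a solution with $(\gamma,z,M_z)\in\mathcal E$ with probability at most
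\[
\ee^{O(n\ell)}\,\ep^{D(|S|-D+|I'|)+N}\sum_\cc w(\cc).
\]
\end{thm}

\begin{proof}
In each cell $\cc$ that occurs, fix a point $(\gamma,z_S)$ coming from $\mathcal E$.
Represent the cells of $z_I$, $z_{I'}$ and $M$ by their lowest corners.
If the cell represented by $(\gamma,z,M)$ contains the triple of a solution, then $z$ satisfies the eigenvalue equations and the equation $M_z=M$ with errors at most $Q^{O(1)}\ep$.
We estimate the probability of this event.

Condition on all edges with fewer than $m-1$ vertices in $S$.
For $i\notin S$, define $(X_i,Y_i)$ by \eqref{XY} with $a_{e\cup\{i\}}$ in place of $b_e$.
The $i$-th equation determines $\pi(X_i)$ up to $Q^{O(1)}\ep$.
As $\pi(y_1^{m-2}\hat x)=x$ for all $x\in R$, this leaves $Q^{O(1)}\ep^{D-q}$ cells for $X_i$.
Fix one of these cells for each $i\notin S$.
Up to known terms,
\[
M_z=\sum_{e\subseteq S}a_e\hat z^e+\sum_{i\notin S}\hat z_iX_i .
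\]
So the first sum is determined up to $Q^{O(1)}\ep$.
By Lemma \ref{tail} this event has probability at most $\ee^{O(\ell)}\ep^N$.
Independently, each $X_i$ with $i\in I'$ lies in its cell with probability at most $\ee^{O(\ell)}\ep^q$.

Now condition also on the edges involved in these events.
The equations indexed by $S\setminus J_0$ determine $\sum_{i\in I}z_iY_i$ up to $Q^{O(1)}\ep$.
By Lemma \ref{esseen}, the probability that this happens, and that all $X_i$ with $i\in I$ lie in their cells, is at most $Q^{O(n)}\Pi(z_I)$. Here
\[
\Pi(z_I)=\Prob\Big(|X'_i|\le\ep\text{ for all }i\in I,\ \Big|\sum_{i\in I}z_iY'_i\Big|\le\ep\Big),
\]
and the $(X'_i,Y'_i)$ are independent copies of \eqref{XY}.
Summing over the cells of the $X_i$, we find that the probability for one cell of $(\gamma,z,M)$ is at most
\[
\ee^{O(n\ell)}\ep^{(D-q)|I|+D|I'|+N}\,\Pi(z_I).
\]
The function $\Pi$ does not depend on $z_{I'}$ or $M$, and there are $Q^{O(n)}\ep^{-D|I|}$ cells of $z_I$.
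Put $d=D(|S|-D)$. It remains to show that the average of $\Pi(z_I)$ over all these cells is at most $\ee^{O(n\ell)}\ep^{q|I|+d}$.

Expose the pairs $(X'_i,Y'_i)$ in order.
Call $Y'_i$ \emph{new} if its distance from the span of the earlier new vectors exceeds $\ep_1$.
Suppose that exactly $d-r$ vectors are new. Then all these spans have codimension at least $r$.
By Lemma \ref{subspace}, the probability that this happens with all $|X'_i|\le\ep$ is at most
\[
2^{|I|}\big(\ee^{O(\ell)}\ep^q\big)^{|I|}\exp(-4\ell^2r(|I|-d))\le\ee^{O(n\ell)}\ep^{q|I|+r},
\]
because $4\ell^2(|I|-d)\ge L\ge t$.

Fix such an outcome, and let $z_I$ be uniform on the grid.
Write $z_i=\tau_i\bu_1+z'_i$, where $\tau_i$ is the first coordinate.
Condition on all $z'_i$, and on the $\tau_i$ for which $Y'_i$ is not new.
Since $\bu_1=1$, the sum $\sum z_iY'_i$ is a fixed vector plus $\sum_{\rm new}\tau_iY'_i$.
In the Gram--Schmidt basis of the new vectors this is a triangular system, with diagonal entries greater than $\ep_1$.
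So $|\sum z_iY'_i|\le\ep$ has probability at most $(3\sqrt d\,\ep/\ep_1)^{d-r}\le\ee^{n}\ep^{d-r}$.
Multiply the two bounds and sum over $0\le r\le d$.
\end{proof}

\subsection{Existence of good sets}

\begin{lem}\label{good}
With high probability, every framed solution has an $L$-good set of size less than $3s$.
\end{lem}

\begin{proof}
Split $[n]$ into two halves $V_1,V_2$, and fix $k=\lfloor n/(5s)\rfloor$ disjoint pairs of $s$-sets in each half.
For $u=\ell^5$ and for $u=\ell^{11}$, fix a maximal family of disjoint $u$-sets.
Consider the following two properties.
\begin{enumerate}
\item For both values of $u$, at least half of the $u$-sets are $u$-clusters.
\item In each half, fewer than $k/3$ pairs fail to be $t'$-generic for some integer $t'\in[\ell,2\ell^{11}]$.
\end{enumerate}
By Lemma \ref{rare}, the set of vectors which violate (1) or (2) has an $\exp(-3\ell^{11})$-neighborhood of volume at most $\ee^{-cn\ell}$, so it is thin.
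By Theorem \ref{thin} we may restrict attention to solutions with both properties.
By (1), such a solution has a set $S_0$ of polylogarithmic size which contains the frame and all the required clusters, pairwise disjoint.

For an integer $t\ge2\ell^{11}$, let $E(t)$ be the statement that in each half fewer than $k/3$ pairs fail to be $t'$-generic for some integer $t'\in(2\ell^{11},t]$.
The statement $E(2\ell^{11})$ is trivial.
If $E(t)$ holds, then by (2) each half contains a pair whose union with $S_0$ is $(t-\ell)$-good.
So it suffices to prove $E(L+\ell)$.

Suppose that $E(t)$ holds and $E(t+1)$ fails, say in $V_2$, where $t<L+\ell$.
Form a $(t-\ell)$-good set $S$ from $S_0$ and a pair in $V_1$, and choose $I\subseteq V_1\setminus S$ of size $\lceil n/3\rceil$.
At least $k/4$ pairs lie in $I'=[n]\setminus(S\cup I)$ and fail for some $t'\in(2\ell^{11},t+1]$.
By Lemma \ref{rare}(2), $z_{I'}$ lies in a fixed set whose $\ee^{-t-1-\ell}$-neighborhood has volume at most $\exp(-cn\ell^{11})$.
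With $\ep=\ee^{\ell-t}$, this set meets at most $\exp(O(n\ell)-cn\ell^{11})\ep^{-D|I'|}$ $\ep$-cells.
The variables $(\gamma,z_S,M_z)$ range over at most $Q^{O(n)}\ep^{-D|S|-O(1)}$ cells.
By Theorem \ref{master}, such a solution exists with probability at most
\[
\exp\big(O(n\ell)+O(L)-cn\ell^{11}\big)\le\ee^{-n\ell}.
\]
Sum over $t$ and over the at most $3^n$ partitions.
\end{proof}

\subsection{The dimension count}
Recall that an algebra is \emph{reduced} if it has no nonzero nilpotent element.

\begin{thm}\label{nondeg}
With high probability, no framed solution has any of the following properties.
\begin{enumerate}
\item $R$ is reduced, and $\La$ does not generate $R$ as a real algebra.
\item $R$ is reduced, and $\sum_iz_i^m=0$.
\item $R\cong\mathbb K[\zeta]/(\zeta^2)$ with $\mathbb K=\R$ or $\C$, and $\La\in\mathbb K$.
\item $R$ is reduced, and $z_i=0$ for some $i$.
\end{enumerate}
\end{thm}

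\begin{proof}
Let $z_{ia}$ be the coordinates of $z_i$.
By the chain rule, $\pi(\partial_aM_z)=\sum_iz_{ia}F_i(z)$ and $\pi(\partial_aP_z)=m\sum_iz_{ia}z_i^{m-1}$.
So for a solution the forms $P=P_z$ and $M=M_z$ satisfy
\begin{equation}\label{restricted}
m\,\pi(\partial_aM)=\La\,\pi(\partial_aP),\qquad a=1,\ldots,D.
\end{equation}
Consider all triples $(\gamma,P,M)$, with $P,M\in\PP_m$, for which $\bu_1=1$ and \eqref{restricted} holds.
Let $\mathcal Z_1$ and $\mathcal Z_3$ consist of those which satisfy (1) and (3) respectively.
Let $\mathcal Z_4$ consist of those with $R$ reduced, and let $\mathcal Z_2\subseteq\mathcal Z_4$ be defined by $\pi(P)=0$.
These sets are semialgebraic and do not depend on $n$.
A solution with property $(h)$ has $(\gamma,P_z,M_z)\in\mathcal Z_h$. We claim that
\begin{equation}\label{dim}
\dim\mathcal Z_4\le2N,\qquad\dim\mathcal Z_h\le2N-1\quad(h=1,2,3).
\end{equation}

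Only finitely many isomorphism types of algebras occur.
The structure constants of a given type come from a basis with first element $1$, so they form a set of dimension $D(D-1)-\dim\operatorname{Aut}R$.
We compute the rank of the linear map $M\mapsto(\pi(\partial_aM))_a$ after complexification.

If $R$ is reduced, then $R\otimes\C\cong\C^D$, and the map evaluates $\nabla M$ at the vectors of a basis of $\C^D$.
After a linear change of variables, it reads off the coefficients of the monomials $y_b^{m-1}y_a$.
These are distinct because $m\ge3$, so the rank is $D^2$.
Counting the parameters of $R,\La,P,M$ in turn, we get
\[
\dim\mathcal Z_4\le D(D-1)+D+N+(N-D^2)=2N.
\]
In $\mathcal Z_1$ the element $\La$ lies in a finite union of proper subspaces, and in $\mathcal Z_2$ the form $P$ lies in a proper subspace. Each condition lowers the count by at least one.

In case (3), $\dim\operatorname{Aut}R=D/2$, and $\La$ has $D/2$ parameters.
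The algebra $R\otimes\C$ is a product of $D/2$ copies of $\C[\zeta]/(\zeta^2)$.
After a linear change of variables, the first copy reads off the coefficients of the $2D-1$ monomials $y_1^{m-1}y_a$ and $y_1^{m-2}y_2y_a$.
If $D=4$, the second copy does the same with $y_3,y_4$, and these monomials are different from the former ones.
So the rank is $D^2-D/2$, and
\[
\dim\mathcal Z_3\le\big(D(D-1)-D/2\big)+D/2+N+(N-D^2+D/2)=2N-D/2 .
\]
This proves \eqref{dim}.

Let $\ep=\ee^{-L}$. We use two standard facts.
First, the part of a fixed semialgebraic set of dimension $d$ inside a ball of radius $A\ge1$ meets $O((A/\ep)^d)$ $\ep$-cells \cite[Chapter 5]{YC}.
Second, a real form $f$ of degree $m$ satisfies $\int_{[-1,1]^D}\ee^{2\pi\mathbf if(x)}dx=O(|f|^{-1/m})$, by van der Corput's lemma \cite[Chapter VIII]{St}.
Hence, if the $x_i$ are independent and uniform in $[-2Q,2Q]^D$, a sum of more than $mN$ forms $\hat x_i^{\,m}$ has a density bounded by $O(1)$ on $\PP_m$.
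So, once the cells of $z_S$, $z_I$ and $P_z$ are given, there are at most $Q^{O(n)}\ep^{N-D|I'|}$ cells for $z_{I'}$.

By Lemma \ref{good} we may assume that the solution has an $L$-good set $S$.
In case (4) we add to $S$ a vertex $i$ with $z_i=0$; note that $i\notin J_0$.
Fix $S$, this vertex, and any $I$ as in Theorem \ref{master}.
We can take $w(\cc)$ to be $Q^{O(n)}\ep^{N-D|I'|}$ times the number of cells of $(\gamma,P,M)$ which lie over the $\gamma$-cell of $\cc$ and meet $\mathcal Z_h$ within radius $Q^{O(1)}$.
As $z_{J_0}$ is fixed, $z_S$ ranges over $Q^{O(n)}\ep^{-D(|S|-D)}$ cells, and in case (4) this count has an additional factor $\ep^D$.
By \eqref{dim}, in all four cases
\[
\sum_\cc w(\cc)\le Q^{O(n)}\ep^{-D(|S|-D+|I'|)-N+1}.
\]
Theorem \ref{master} now bounds the probability by $\ee^{O(n\ell)}\ep=\exp(O(n\ell)-n\ell^2)$.
A union bound over $S$ and $i$ completes the proof.
\end{proof}

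\section{Application to hypergraphs}
We can now prove the main result.

\begin{thm}\label{main}
Let $m\ge3$ and $0<p<1$. There is $c=c(m,p)>0$ such that, for all large $n$, the random $m$-uniform hypergraph $G(n,p)$ has the following property with probability at least $1-\ee^{-cn}$.
Every nonzero eigenvalue $\la$ has algebraic multiplicity one, and $\PV_\la$ consists of a single point, all of whose coordinates are nonzero.
\end{thm}

\begin{proof}
The field automorphisms of $\C$ permute the eigenvalues.
They preserve algebraic multiplicities, cardinalities of eigenvarieties and supports of eigenvectors.
A nonzero eigenvalue is an algebraic integer, so it has a conjugate of modulus at least $1$.
Hence it suffices to consider eigenvalues with $|\la|\ge1$.
We assume the conclusion of Corollary \ref{nogap} for the parameters $Q_1$ and $Q_3$ below, and that of Theorem \ref{nondeg} for $Q_4$.
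These parameters are admissible and do not depend on $G$.

Let $\x$ be an eigenvector of $\la$, scaled so that a coordinate $x_{i_0}$ of largest modulus equals $1$.
Since $|F_{i_0}(\x)|=|\la|\ge1$, at least $m-1$ other coordinates have modulus at least $n^{-m}$.
By Lemma \ref{normal}, $\x$ gives a $Q_1$-solution with $R\subseteq\C$ and $Q_1=n^{O(1)}$.
The real part is a functional on $R$ of norm at least $1/(4Q_1)$, because it takes the value $1$ at $1$.
By Corollary \ref{nogap}, more than $2n/3$ coordinates satisfy $|x_i|\ge1/Q_2$, where $Q_2=4Q_1\exp(4\log^3Q_1)$. Call these coordinates \emph{large}.
Any two eigenvectors of $\la$ have more than $n/3$ large coordinates in common.

Suppose that the conclusion fails for $\la$.
By Lemma \ref{mult} one of the following cases occurs.
In each case we rescale the eigenvectors involved so that they equal $1$ at a common large coordinate $i_0$, and we let $R$ be the real algebra generated by the $z_i$.
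\begin{enumerate}
\item There are two non-proportional eigenvectors $\x,\y$. Put $z_i=(x_i,y_i)\in\C\times\C$ and $\La=(\la,\la)$.
The two projections differ on $R$ and agree at $\La$, so $\La$ does not generate the reduced algebra $R$.
\item An eigenvector satisfies $\sum x_i^m=0$. Put $z=\x$ and $\La=\la$.
\item There is $\bv\in\ker\mathcal J\setminus\C\x$. As $\mathcal J\x=0$ by Euler's identity, we may assume $v_{i_0}=0$.
If $\x$ is real, then so are $\la$ and $\mathcal J$, and we take $\bv$ real.
Put $z_i=x_i+v_i\zeta\in\C[\zeta]/(\zeta^2)$ and $\La=\la$.
The algebra $R$ contains the semisimple part $x_i$ and the nilpotent part $v_i\zeta$ of each $z_i$.
So $R=\R[\zeta]/(\zeta^2)$ if $\x$ is real, and $R=\C[\zeta]/(\zeta^2)$ otherwise.
\item An eigenvector has a zero coordinate. Put $z=\x$ and $\La=\la$.
\end{enumerate}
In each case Lemma \ref{normal} gives a $Q_3$-solution, $Q_3=Q_2^{O(1)}$, which has the corresponding property of Theorem \ref{nondeg}.

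It remains to find a frame.
By Corollary \ref{nogap}, for any proper subspace of $R$, more than $2n/3$ of the $z_i$ have distance at least $c\exp(-4\log^3Q_3)$ from it.
So we can choose disjoint $D$-sets $J_0,\ldots,J_{m-2}$ outside $B^+$, one vertex at a time and starting $J_0$ with $i_0$, so that each matrix $z_{J_h}$ has determinant at least $\exp(-O(\log^3Q_3))$ in modulus.
Take $z_{J_0}$ as the new basis of $R$.
This gives a framed $Q_4$-solution with $Q_4=\exp(O(\log^3Q_3))$, contrary to Theorem \ref{nondeg}.
\end{proof}

\begin{cor}
With high probability $G=G(n,p)$ has the following properties.
\begin{enumerate}
\item $\varphi_G(\la)$ is a power of $\la$ times a square-free integer polynomial, and $G$ has at least $(m-1)^{n-m}n^{-m(m-1)}$ distinct eigenvalues.
\item Every nonzero eigenvalue $\la$ has an eigenvector in $\mathbb Q(\la)^n$. In particular, every real eigenvalue has a real eigenvector.
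\end{enumerate}
\end{cor}

\begin{proof}
(1) By \cite{CD}, the coefficients of $\varphi_G$ of codegrees $1,\ldots,m-1$ vanish, and that of codegree $m$ is $-m^{m-2}(m-1)^{n-m}|E(G)|$.
So the $m$-th powers of the eigenvalues have sum $m^{m-1}(m-1)^{n-m}|E(G)|$.
Each eigenvalue has modulus at most $n^{m-1}$, and the nonzero ones are simple.

(2) The unique eigenvector with $x_1=1$ is fixed by every automorphism of $\C$ which fixes $\la$. The eigenvalue $0$ has the coordinate vectors as eigenvectors.
\end{proof}

\begin{exm}\label{sharp}
The probability bound in Theorem \ref{main} is optimal up to the constant $c$.
With probability $p(1-p)^{m(n-m)}$, the set $[m]$ is an edge and no other edge meets it in $m-1$ vertices.
In this case consider any vector supported on $[m]$ whose entries there are $m$-th roots of unity with product $1$.
It is an eigenvector of the eigenvalue $1$.
So $|\PV_1|\ge m^{m-2}$, which is the stabilizing index of a single edge \cite{FBH}, and $\am(1)\ge2$ by \eqref{HuYe}.
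Hence $G(n,p)$ has a multiple nonzero eigenvalue with probability $\ee^{-\Theta(n)}$.
\end{exm}

\section{Remark}
For the spectral radius, the equality $|\PV_\rho|=1$ can be tested by linear algebra over $\Z_m$ \cite{FBH}.
Theorem \ref{main} shows that for almost all hypergraphs the same equality holds at every nonzero eigenvalue, although no such test is known there.
Our proof does not determine $\PV_0$ or $\am(0)$, because it uses $|\la|\ge1$ to find several coordinates of comparable size.
It also assumes that $p$ is fixed, and we leave open the threshold in $p$ for a simple nonzero spectrum.
Finally, we expect that for almost all $m$-uniform hypergraphs the nonzero eigenvalues form a single Galois orbit, so that all of them are conjugates of the spectral radius. We have no proof of this.

\end{document}
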